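\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Inferring the spin distribution of binary black holes at the information limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spins of merging black holes record how the binaries formed, but they are measured poorly and observed through a selection that is known only from simulated injections. Fitting histograms of stacked posterior samples with a neural network is fast, but it is biased toward the sampling prior. Hierarchical inference removes this bias, at the price of a Monte Carlo error that diverges for narrow spin distributions. In this work we weight each stacked posterior by an inverse Bayes factor and match the stack to the unweighted found injections. We prove that the resulting estimator is consistent and asymptotically normal, with either bins or network outputs as features. We also derive the smallest asymptotic covariance that any method can reach with a given ratio of events to found injections, and show that our estimator attains it as the bins are refined. For the Beta spin model, the standard hierarchical Monte Carlo likelihood has strictly larger variance for every linear combination of the parameters. For the fraction of binaries with both spins below $\epsilon$, its variance grows at least as $\epsilon^{-2}$. Ours stays bounded, even for an exactly non-spinning subpopulation represented by no injection. All results are analytic.
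\end{abstract}

\section{Introduction}

Since the first gravitational wave (GW) signal was recorded in 2015 \cite{GW150914}, merging binary black holes (BBHs) have become a population that can be studied statistically. The GWTC-6.0 population analysis uses 298 of them \cite{GWTC6}. Their spins help to separate formation scenarios. Efficient angular momentum transport in stars should leave black holes (BHs) almost non-spinning \cite{Fuller}, whereas remnants of earlier mergers have spin magnitudes near $0.7$ \cite{Gerosa}. The low-spin end has been hard to resolve. Galaudage et al.\ \cite{Galaudage} reported a large subpopulation with negligible spin, while Callister et al.\ \cite{Callister} found that the data do not require one.

Machine learning has been proposed to speed up such studies. Tang and Fan \cite{TangFan} trained a deep neural network (DNN) to map a 10-bin histogram of spins to the parameters $(\alpha,\beta)$ of a Beta distribution. They built the histogram from one posterior draw per event in GWTC-3. They obtained $\alpha\simeq1.3$--$1.4$ and $\beta\simeq1.6$--$1.7$, and inferred that both BHs probably spin. Selection effects were left out. Leyde et al.\ \cite{Leyde} have since trained a transformer to infer populations directly from strain, which requires a simulator whose detection rule matches the real searches.

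The reference method remains hierarchical inference \cite{Mandel,GWTC6}, in which the selection is estimated by reweighting found injections to each trial population. Farr \cite{Farr} and Essick and Farr \cite{Essick} showed that the number of injections must grow linearly with the catalog. Talbot and Golomb \cite{TalbotGolomb} identified this Monte Carlo error as the main obstacle to probing narrow populations. Heinzel and Vitale \cite{Heinzel} quantified the information it destroys and corrected the leading bias. The GWTC-6.0 analysis excludes populations for which the error is too large. A second line of work fits mixture densities to the samples \cite{TalbotThrane,Hussain,Yeung,DeSanti}, which reduces the sampling noise but leaves the error of the fit. To our knowledge, none of these works determines the best precision that a given injection set allows.

In this work we determine that precision and reach it, using a weighted version of the histogram of Ref.~\cite{TangFan}. Our tools are standard: inverse weighting of a biased sample \cite{Vardi}, the generalized method of moments \cite{Hansen}, and one-step estimation and local asymptotic theory \cite{vdV,vdVW}. The closest statistical results concern sources measured without noise. There, logistic regression between real and simulated samples is optimal \cite{Qin,Breslow}. Riou-Durand and Chopin \cite{Riou} proved that this method, known as noise-contrastive estimation \cite{Gutmann}, improves on Monte Carlo maximum likelihood \cite{Geyer}. It cannot be applied here, because we hold the strain of the events but only the parameters of the injections.

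The paper is organized as follows. Section 2 describes the data, the spin model, the estimator and the role of the network. Section 3 derives the precision of the estimator, proves that it is optimal and compares it with hierarchical inference. Section 4 gives the conclusions and limitations.

\section{Data and methodology}

We rescale the parameters $\theta$ of a binary to the cube $\Theta=[0,1]^n$, with the spin magnitudes $\chi_1,\chi_2$ as two of the coordinates. We make three assumptions.

1) The whitened strain is a finite vector $x=h(\theta)+\text{noise}$. The noise has the standard Gaussian law $P_0$, and the waveform $h$ is infinitely differentiable on $\Theta$.

2) Data $x$ enter the catalog with probability $D(x)$. The function $D$ is unknown and does not vanish almost everywhere. Injections are drawn from a known density $q$, bounded above and away from zero. We observe the strains $x_1,\dots,x_N$ of $N$ detected events and the parameters $\vartheta_1,\dots,\vartheta_M$ of $M=\lceil N/\rho\rceil$ found injections, all independent. Limits are taken as $N\to\infty$ with $\rho>0$ fixed.

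3) The population $p_\Lambda$ is a probability measure on $\Theta$, twice continuously differentiable in total variation with respect to $\Lambda$. The parameter lies in a compact convex subset of $\mathbb R^r$ with nonempty interior. No other value gives the same law of detected data as the true value $\Lambda_0$, and the Fisher matrix $I$ defined below is nonsingular.

The model may include masses, tilts and redshift, and it need not have a density. Our main example is the Beta model with a non-spinning fraction for each component,
\begin{equation}\label{model}
p(\chi_a)=\zeta_a\,\delta(\chi_a)+(1-\zeta_a)\,\frac{\chi_a^{\alpha_a-1}(1-\chi_a)^{\beta_a-1}}{\mathrm B(\alpha_a,\beta_a)},\qquad a=1,2,
\end{equation}
with $\alpha_a,\beta_a\ge1$. Setting $\zeta_a=0$ gives the model of Ref.~\cite{TangFan}.

The likelihood relative to $P_0$ is $L(x|\theta)=\exp(x\cdot h-|h|^2/2)$. Define $L_q=\int Lq\,d\theta$, $P_{\rm det}=\int DL\,dP_0$, $\xi_q=\int P_{\rm det}\,q\,d\theta$ and $\xi_\Lambda=\int P_{\rm det}\,dp_\Lambda$. The parameters and the strain of a found injection have marginal laws $G$ and $m$, and joint law $k\,dG\,dm$, where
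\begin{equation}
dG=\frac{P_{\rm det}\,q\,d\theta}{\xi_q},\qquad dm=\frac{D\,L_q\,dP_0}{\xi_q},\qquad k(x,\theta)=\frac{\xi_q\,L(x|\theta)}{P_{\rm det}(\theta)\,L_q(x)}.
\end{equation}
The two conditional expectations of this joint law are
\begin{equation}
Tf(x)=\int kf\,dG=\frac{\int fLq\,d\theta}{L_q(x)},\qquad T^*g(\theta)=\int kg\,dm .
\end{equation}
They are contractions in $L^2$ and satisfy $\E_m[g\,Tf]=\E_G[f\,T^*g]$. The quantity $Tf$ is the posterior mean of $f$ under the prior $q$, so it can be computed without knowing $D$.

The same is true of the Bayes factor $Z_\Lambda(x)=\int L\,dp_\Lambda/L_q(x)$. Detected sources have the law $d\nu_\Lambda=P_{\rm det}\,dp_\Lambda/\xi_\Lambda$, and their strains have the law
\begin{equation}\label{law}
d\mu_\Lambda=z_\Lambda\,dm,\qquad z_\Lambda=\frac{\xi_q}{\xi_\Lambda}Z_\Lambda=\int k\,d\nu_\Lambda .
\end{equation}
We drop the subscript at $\Lambda_0$, and $\nabla$ always acts on $\Lambda$. The score is $\ell=\nabla z/z$, and $I=\E_\mu[\ell\ell^{\mathsf T}]$ is the information per event when $D$ is known. If $p_\Lambda$ has a density we write $v_\Lambda=d\nu_\Lambda/dG=\xi_qp_\Lambda/(\xi_\Lambda q)$, so that $z_\Lambda=Tv_\Lambda$.

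We call a function of $x$ \emph{tame} if it is bounded by $Ce^{C|x|}$ for some constant $C$. Tame functions have all moments under $m$ and $\mu$. The waveform is bounded, and $P_{\rm det}$ is smooth and positive on $\Theta$. Hence $k$, $1/k$ and each $\theta$-derivative of $k$ are tame, uniformly in $\theta$. By Eq.~(\ref{law}), $z$ and $1/z$ are tame with constants independent of the population, and the first two derivatives of $z_\Lambda$ are tame uniformly in $\Lambda$. Also, $T^*g$ is smooth on $\Theta$ for tame $g$. These bounds justify the exchanges of limits and integrals below.

We first show why plain stacking fails, a known defect of averaged posteriors \cite{Vetter}. Take the most favorable case, $D=1$, with sampling prior $q$ and $v\in L^2(G)$. One posterior draw from a random event has density $T^*Tv$ relative to $q$, whereas the population has density $v$. Since $k>0$, the law of total variance gives
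\begin{equation}\label{shrink}
\E_G(T^*Tv-1)^2\le \Var_m(Tv)<\E_G(v-1)^2
\end{equation}
unless $v=1$. The stack therefore converges to a distribution strictly closer to the prior than the population is.

The remedy comes from Eq.~(\ref{law}). For every $f\in L^2(G)$ and every detection rule $D$,
\begin{equation}\label{identity}
\E_\mu[Tf/z]=\E_m[Tf]=\E_G f .
\end{equation}
Posteriors stacked with weights $1/Z_{\Lambda_0}$ thus reproduce the distribution of found injections. We measure the mismatch at a trial value $\Lambda$ by
\begin{equation}\label{Psi}
\Psi_\Lambda(f)=\sum_{i=1}^N\omega_i\,Tf(x_i)-\frac1M\sum_{j=1}^Mf(\vartheta_j),\qquad
\omega_i=\frac{1/Z_\Lambda(x_i)}{\sum_l1/Z_\Lambda(x_l)} .
\end{equation}
The injections are never reweighted. A non-spinning component enters only through the evidence of each event at zero spin.

Let $\phi=(\phi_1,\dots,\phi_B)^{\mathsf T}$ be features on $\Theta$ with $|\phi_b|\le1$, such as bin indicators. The estimator is computed in three steps.

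1) Find a preliminary value $\tilde\Lambda$ by minimizing $\int_\Theta\Psi_\Lambda(1_{\{\theta\le u\}})^2\,du$, where $\theta\le u$ is meant coordinatewise.

2) At $\tilde\Lambda$, with $a_i=T\phi(x_i)-\sum_l\omega_lT\phi(x_l)$, form
\begin{equation}
\hat\Gamma=\sum_i\omega_i\,a_i\,\nabla\ln Z_\Lambda(x_i)^{\mathsf T},\qquad
\hat\Omega=N\sum_i\omega_i^2\,a_ia_i^{\mathsf T}+\frac NM\hat\Sigma .
\end{equation}
Here $\hat\Sigma$ is the sample covariance of the $\phi(\vartheta_j)$. Note that $\hat\Gamma=-\nabla\Psi_\Lambda(\phi)$.

3) Report the estimate $\hat\Lambda$ and the covariance $\hat J^{-1}/N$, where
\begin{equation}\label{est}
\hat J=\hat\Gamma^{\mathsf T}\hat\Omega^{-1}\hat\Gamma,\qquad
\hat\Lambda=\tilde\Lambda+\hat J^{-1}\hat\Gamma^{\mathsf T}\hat\Omega^{-1}\Psi_{\tilde\Lambda}(\phi).
\end{equation}

To identify the best features, let $H$ be the space of $f\in L^2(G)$ with $\E_Gf=0$, with the inner product
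\begin{equation}
[f,f']=\E_m\!\left[\frac{Tf\;Tf'}{z}\right]+\rho\,\E_G[ff'] .
\end{equation}
For vectors of functions, $[\cdot,\cdot]$ is the matrix of inner products. This norm is equivalent to that of $L^2(G)$, because $|Tf|\le\|f\|_{L^2(G)}\sup_\theta k$. By the Riesz theorem there is a unique $f_*\in H^r$ such that
\begin{equation}\label{riesz}
[f_*,f]=\E_m[\ell\,Tf]\quad\text{for all }f\in H .
\end{equation}
Let $f_\phi$ be the orthogonal projection of $f_*$ on the span of the centered features. We define
\begin{equation}\label{J}
J=[f_*,f_*],\qquad J_\phi=[f_\phi,f_\phi] .
\end{equation}
Expanding the square and using Eq.~(\ref{riesz}) gives, for $c\in\mathbb R^r$ and $f\in H$,
\begin{equation}\label{loss}
\E_\mu\Big(c\cdot\ell-\frac{Tf}{z}\Big)^2+\rho\,\E_Gf^2=c^{\mathsf T}(I-J)c+[f-c\cdot f_*,\,f-c\cdot f_*] .
\end{equation}

The matrix $J$ is nonsingular. If $c^{\mathsf T}Jc=0$, then Eq.~(\ref{riesz}) makes $T^*(c\cdot\ell)$ constant almost everywhere, and hence everywhere by continuity. The signed measure $c\cdot\nabla\nu$ has total mass zero, so
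\begin{equation}\label{rank}
0=\int T^*(c\cdot\ell)\,d(c\cdot\nabla\nu)=\E_m[(c\cdot\ell)(c\cdot\nabla z)]=c^{\mathsf T}Ic ,
\end{equation}
and $c=0$.

Equation (\ref{loss}) also gives a DNN a safe role. Its left side, summed over the coordinate vectors $c$, is a training loss for a network that maps $\theta$ to $r$ centered outputs. If these outputs are rescaled and used as $\phi$, then $\mathrm{tr}(J-J_\phi)$ is at most the excess of the loss over its minimum. The network may be trained on independent simulations with an approximate population and search. Since Eq.~(\ref{identity}) holds for every $f$, imperfect training costs precision but causes no asymptotic bias.

\section{Results and an analytic example}

We first establish the accuracy of the estimator.

\medskip\noindent\textbf{Result 1.} \emph{(a) Let $\phi$ be fixed, with $\Cov_G(\phi)$ and $J_\phi$ nonsingular. Then $\sqrt N(\hat\Lambda-\Lambda_0)\to\mathcal N(0,J_\phi^{-1})$ in law, and $\hat J\to J_\phi$ in probability.}

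\emph{(b) Let $\phi$ be the indicators of all but one of the equal cells of a dyadic grid on $\Theta$, with $B\to\infty$ and $B=O(\ln N)$. Then the same conclusions hold with $J$ in place of $J_\phi$.}

\medskip
The reported covariance thus gives confidence ellipsoids with asymptotically correct coverage, injection noise included. The value $\Lambda_0$ may lie on the boundary, since step 3 is unconstrained. In particular, the result gives a test of $\zeta_1=\zeta_2=0$, the hypothesis that both BHs always spin.

\medskip\noindent\emph{Proof.} For $|f|\le1$, the quantities $\Psi_\Lambda(f)$ and $\nabla\Psi_\Lambda(f)$ and the entries of $\hat\Omega$ are rational functions of a few sample means. The summands and their first $\Lambda$-derivatives are bounded by one tame function, independent of the features and of $\Lambda$. Each sample mean therefore has mean-square error at most $C/N$. The denominators are powers of $N^{-1}\sum_i1/z_\Lambda(x_i)$. With probability tending to one, this mean is bounded away from zero uniformly in $\Lambda$. Two facts follow.

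(i) At fixed $\Lambda$, the error of each quantity is at most a common $O_P(1)$ factor times a variable with mean square at most $C/N$.

(ii) All these quantities are Lipschitz in $\Lambda$, with a common $O_P(1)$ constant.

Consider step 1. Regard $X_N(\Lambda):u\mapsto\Psi_\Lambda(1_{\{\theta\le u\}})$ as an element of $L^2(du)$. Its limit $X(\Lambda)$ is the cumulative distribution function of the signed measure $(T^*R_\Lambda-1)\,dG$, where
\begin{equation}
R_\Lambda=\frac{z/z_\Lambda}{\E_m[z/z_\Lambda]} .
\end{equation}
Clearly $X(\Lambda_0)=0$. Conversely, if $X(\Lambda)=0$, then $T^*R_\Lambda=1$ everywhere by continuity. Integrating this against $\nu_\Lambda$ gives $\E_m[z/z_\Lambda]=1$. Integrating it against $\nu$ then gives $\E_m[z^2/z_\Lambda]=1$. Hence $\E_m[(z-z_\Lambda)^2/z_\Lambda]=0$, and $\Lambda=\Lambda_0$.

At $\Lambda_0$ we have $\nabla R=-(\ell-\E_m\ell)$. If $c\cdot\nabla X(\Lambda_0)=0$, then $T^*(c\cdot\ell)$ is constant, and $c=0$ by Eq.~(\ref{rank}). By compactness there is therefore an $\eta>0$ with $\|X(\Lambda)\|\ge\eta|\Lambda-\Lambda_0|$ for all $\Lambda$. Fact (i) on a finite net, together with (ii), gives $\sup_\Lambda\|\nabla X_N-\nabla X\|=o_P(1)$. Since the parameter set is convex,
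\begin{equation}
(\eta-o_P(1))\,|\tilde\Lambda-\Lambda_0|\le\|X_N(\tilde\Lambda)-X_N(\Lambda_0)\|\le2\|X_N(\Lambda_0)\|=O_P(N^{-1/2}).
\end{equation}

For steps 2 and 3, define for $f\in H$
\begin{equation}
U(f)=\frac1N\sum_i\frac{Tf(x_i)}{z(x_i)}-\frac1M\sum_jf(\vartheta_j).
\end{equation}
This has mean zero by Eq.~(\ref{identity}), and $N\,\Var\,U(f)\le[f,f]$. The central limit theorem gives $\sqrt N\,U(f)\to\mathcal N(0,[f,f])$. Put $\bar\phi=\phi-\E_G\phi$, $\Omega=[\bar\phi,\bar\phi]$ and $\Gamma=\E_m[T\bar\phi\,\ell^{\mathsf T}]=[\bar\phi,f_*]$. Then $f_\phi=\Gamma^{\mathsf T}\Omega^{-1}\bar\phi$ and $J_\phi=\Gamma^{\mathsf T}\Omega^{-1}\Gamma$.

By (i) and (ii), $\hat\Gamma-\Gamma$ and $\hat\Omega-\Omega$ are $O_P(BN^{-1/2})$. Since $N^{-1}\sum_i1/z(x_i)=1+O_P(N^{-1/2})$, a Taylor expansion gives
\begin{equation}
\Psi_{\tilde\Lambda}(\phi)=U(\bar\phi)-\Gamma(\tilde\Lambda-\Lambda_0)+O_P(B/N).
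\end{equation}
Moreover $\Omega\ge\rho\,\Cov_G(\phi)$, so $\Omega$ is invertible in case (a).

In case (b), each cell has probability $G_b\ge1/(CB)$. Label the omitted cell by $0$ and set $y_0=0$. For $y\in\mathbb R^B$,
\begin{equation}
\Var_G(y\cdot\phi)=\frac12\sum_{b,b'}G_bG_{b'}(y_b-y_{b'})^2\ge G_0\sum_bG_by_b^2 ,
\end{equation}
so $\|\Omega^{-1}\|=O(B^2)$. Dyadic step functions are dense in $L^2(G)$, so $f_\phi\to f_*$ in $H^r$ and $J_\phi\to J$.

On substitution in Eq.~(\ref{est}), the terms in $\tilde\Lambda-\Lambda_0$ cancel to first order. For a fixed exponent $\kappa$ we obtain, in both cases,
\begin{equation}\label{linear}
\hat\Lambda-\Lambda_0=J_\phi^{-1}U(f_\phi)+O_P(B^\kappa/N),\qquad\hat J=J_\phi+O_P(B^\kappa N^{-1/2}).
\end{equation}
This proves (a). In case (b) the remainders are negligible and $\sqrt N\,U(f_\phi-f_*)\to0$ in mean square. Thus $\hat\Lambda-\Lambda_0=J^{-1}U(f_*)+o_P(N^{-1/2})$, which proves (b). $\square$

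\medskip
Next we show that no method can do better. A method tuned to one guessed value can be perfect at that value, so the comparison must be made over neighboring populations and searches. Let $\Lambda_0$ be an interior point. For a bounded function $g(x)\in\mathbb R^r$ with $\E_mg=0$, and small $t\in\mathbb R^r$, let $\E_{t,g}$ denote expectation under
\begin{equation}\label{sub}
\Lambda=\Lambda_0+t,\qquad D_t=D\,\frac{1+t\cdot g}{1+|t|\sup|g|} .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For any estimators $\Lambda_N$ based on the event strains and the found injection parameters, and any $c\in\mathbb R^r$,}
\begin{equation}\label{bound}
\sup_g\,\lim_{K\to\infty}\,\liminf_{N\to\infty}\,\sup_{|t|\le K/\sqrt N}N\,\E_{t,g}\big[c\cdot(\Lambda_N-\Lambda_0-t)\big]^2\ \ge\ c^{\mathsf T}J^{-1}c .
\end{equation}
\emph{The estimator of Result 1(b) attains this variance. For every $g$ and every sequence $t=t_0/\sqrt N$, it satisfies $\sqrt N(\hat\Lambda-\Lambda_0-t)\to\mathcal N(0,J^{-1})$.}

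\medskip\noindent\emph{Proof.} Under Eq.~(\ref{sub}), events have density proportional to $z_{\Lambda_0+t}(1+t\cdot g)$ relative to $m$. Found injections have density $1+t\cdot T^*g$ relative to $G$. Both families are differentiable in quadratic mean, with scores $\ell+g-\E_\mu g$ and $T^*g$. The joint experiment is therefore locally asymptotically normal \cite{vdV}, with information per event
\begin{equation}
J_g=\Cov_\mu(\ell+g)+\rho^{-1}\Cov_G(T^*g).
\end{equation}
For such an experiment with nonsingular $J_g$, the H\'ajek--Le Cam theorem \cite{vdVW} states that the limit inside the first supremum of Eq.~(\ref{bound}) is at least $c^{\mathsf T}J_g^{-1}c$.

Now take the tame function $g_*=Tf_*/z-\ell$. Equation (\ref{riesz}) says that $\E_G[f\,T^*g_*]=-\rho\,\E_G[ff_*]$ for all $f\in H$, that is,
\begin{equation}\label{smooth}
T^*g_*=-\rho f_*+\text{constant}.
\end{equation}
Consequently
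\begin{equation}
J_{g_*}=\E_m[Tf_*\,Tf_*^{\mathsf T}/z]+\rho\,\E_G[f_*f_*^{\mathsf T}]=J .
\end{equation}
Bounded truncations of $g_*$ converge to it in $L^2(\mu)$ and $L^2(m)$. Subtracting their means does not change $J_g$, and $T^*$ is a contraction. Hence $J_g\to J$ along admissible functions $g$, which proves Eq.~(\ref{bound}).

For the last claim, the limiting covariance of $\sqrt N\,U(f_*)$ with $N^{-1/2}$ times the total score is
\begin{equation}
\E_m[Tf_*\,(\ell+g)^{\mathsf T}]-\E_G[f_*\,(T^*g)^{\mathsf T}]=\E_m[Tf_*\,\ell^{\mathsf T}]=J .
\end{equation}
By Le Cam's third lemma \cite{vdV}, the limit law of $\sqrt N(\hat\Lambda-\Lambda_0)$ is shifted by exactly $J^{-1}Jt_0=t_0$. $\square$

\medskip
We now compare with the standard method. Let $\hat\Lambda_{\rm MC}$ maximize the hierarchical Monte Carlo likelihood
\begin{equation}\label{MC}
\ln\hat{\mathcal L}=\sum_i\ln Z_\Lambda(x_i)-N\ln\Big[\frac1M\sum_j\frac{p_\Lambda(\vartheta_j)}{q(\vartheta_j)}\Big].
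\end{equation}
Suppose that $\Lambda_0$ is interior, and that $v_\Lambda$ and its first two derivatives are continuous in $\Lambda$ and dominated by a function in $L^2(G)$. This holds for the Beta model and for mixtures of bounded densities.

Equation (\ref{MC}) is unchanged if $Z_\Lambda$ and $p_\Lambda/q$ are replaced by $z_\Lambda$ and $v_\Lambda$. So $N^{-1}\ln\hat{\mathcal L}$ tends uniformly to $\E_\mu\ln z_\Lambda$, whose only maximum is $\Lambda_0$. Its Hessian converges uniformly, with limit $-I$ at $\Lambda_0$. Its gradient there is $U(\nabla v)+o_P(N^{-1/2})$, because $\ell=T\nabla v/z$. Thus $\sqrt N(\hat\Lambda_{\rm MC}-\Lambda_0)$ is asymptotically normal with covariance
\begin{equation}\label{VMC}
V_{\rm MC}=I^{-1}[\nabla v,\nabla v]\,I^{-1}=I^{-1}+\rho\,I^{-1}\E_G[\nabla v\,\nabla v^{\mathsf T}]\,I^{-1}.
\end{equation}
This is the usual formula for Monte Carlo likelihoods \cite{Geyer}, and it has the scaling found in Ref.~\cite{Essick}. It shows that the standard method amounts to choosing the features $\nabla v$.

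\medskip\noindent\textbf{Result 3.} \emph{(a) Under these conditions $V_{\rm MC}\ge J^{-1}$. Take the Beta model with $\Lambda=(\alpha_1,\beta_1,\alpha_2,\beta_2)$, multiplied by a fixed bounded density for the other source parameters. Then $c^{\mathsf T}V_{\rm MC}\,c>c^{\mathsf T}J^{-1}c$ for every $c\ne0$ and every $\rho>0$.}

\emph{(b) Let $\Lambda=\zeta\in(0,1)$ and $p_\zeta=(1-\zeta)p^{\rm b}+\zeta p^\epsilon$. Here $p^{\rm b}$ has a bounded density, and $p^\epsilon$ has spins uniform on $[0,\epsilon]^2$ and a fixed bounded density for the other parameters. Assume $I>0$ at $\epsilon=0$. Then there is a constant $C$ such that, for small $\epsilon$ at fixed $\rho$,}
\begin{equation}
V_{\rm MC}\ge\frac{\rho}{C\epsilon^2},\qquad J^{-1}\le C .
\end{equation}

\emph{(c) For each $\gamma<1$ there is a constant $C_\gamma$, depending on $h$, $q$ and $D$ but not on the population model, such that for $\rho\le1$ and $c\neq0$}
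\begin{equation}\label{uniform}
0<c^{\mathsf T}(I-J)c\le C_\gamma\,\rho^\gamma\,\|c\cdot\nabla\nu\|_{\rm TV}^2 .
\end{equation}

\medskip
For a mixing fraction, the norm in Eq.~(\ref{uniform}) is bounded whatever the shapes of the components. One ratio of injections to events therefore keeps $I-J$ below a given tolerance for all subpopulations, however narrow.

\medskip\noindent\emph{Proof.} (a) Equation (\ref{riesz}) gives $[f_*,\nabla v]=I$. With $e=I^{-1}\nabla v-J^{-1}f_*$ it follows that
\begin{equation}
V_{\rm MC}-J^{-1}=[e,e]\ge0 .
\end{equation}
Suppose equality holds in a direction $c\neq0$, and put $y=I^{-1}c$. Then $y\cdot\nabla v=(J^{-1}c)\cdot f_*$ almost everywhere. By Eq.~(\ref{smooth}), the right side is smooth on the closed cube. The left side is
\begin{equation}
v\,\big[y_1\ln\chi_1+y_2\ln(1-\chi_1)+y_3\ln\chi_2+y_4\ln(1-\chi_2)+\text{constant}\big].
\end{equation}
Say $y_1\ne0$; the other cases are the same at the corresponding edge. By Fubini's theorem we can fix the remaining coordinates so that $v>0$ and the equality holds for almost all $\chi_1$. As $\chi_1\to0$, the modulus of the left side lies between two positive multiples of $\chi_1^{\alpha_1-1}|\ln\chi_1|$. A smooth function either behaves like an integer power of $\chi_1$ or vanishes faster than every power. This is a contradiction.

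(b) With superscripts marking the two components, $\partial_\zeta\nu=(\xi^\epsilon\xi^{\rm b}/\xi_\zeta^2)(\nu^\epsilon-\nu^{\rm b})$. The prefactor is bounded above and away from zero, because $P_{\rm det}$ is. The set $S=\{\chi_1,\chi_2\le\epsilon\}$ has $\nu^\epsilon(S)=1$, while $\nu^{\rm b}(S)$ and $G(S)$ are $O(\epsilon^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\E_G(\partial_\zeta v)^2\ge\frac{[\partial_\zeta\nu(S)]^2}{G(S)}\ge\frac1{C\epsilon^2}.
\end{equation}
The score is tame uniformly in $\epsilon$, so $I$ is bounded above. Equation (\ref{VMC}) then gives the first inequality.

For the second, Eq.~(\ref{riesz}) gives $J=\max_{f\in H}\{2\E_m[\ell\,Tf]-[f,f]\}$. Insert the function $f$ that is optimal at $\epsilon=0$. As $\epsilon\to0$, $z$ and $\ell$ converge pointwise under uniform tame bounds. Dominated convergence gives $\liminf J\ge J|_{\epsilon=0}$, which is positive by Eq.~(\ref{rank}).

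(c) The lower bound is Eq.~(\ref{loss}) at $f=c\cdot f_*\ne0$. For the upper bound put $\sigma=c\cdot\nabla\nu$, and partition $\Theta$ into cubes of side $\delta$. Let $\Pi$ be the $L^2(G)$ projection on functions that are polynomials of degree less than $s$ in each cube. The density of $G$ is bounded above and away from zero, and all norms on polynomials of bounded degree are equivalent. Hence $\Pi$ is bounded in the supremum norm uniformly in $\delta$. Together with Taylor's theorem, this gives
\begin{equation}
\|\Pi\varphi\|_\infty\le C\delta^{-n/2}\|\varphi\|_{L^2(G)},\qquad\|\Pi\varphi-\varphi\|_\infty\le C\delta^s\|\varphi\|_{C^s}.
\end{equation}
By the first inequality there is an $f$ with $\E_G[f\varphi]=\int\Pi\varphi\,d\sigma$ for all $\varphi$, and $\E_Gf^2\le C\delta^{-n}\|\sigma\|_{\rm TV}^2$. Taking $\varphi=1$ shows that $f\in H$. Taking $\varphi=k(x,\cdot)$ shows that
\begin{equation}
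c\cdot\nabla z-Tf=\int(k-\Pi k)\,d\sigma ,
\end{equation}
whose modulus is at most $\delta^s\|\sigma\|_{\rm TV}$ times a tame function. Equation (\ref{loss}) now yields
\begin{equation}
c^{\mathsf T}(I-J)c\le C(\delta^{2s}+\rho\,\delta^{-n})\,\|\sigma\|_{\rm TV}^2 .
\end{equation}
Choose $1/\delta=\lceil\rho^{-1/(2s+n)}\rceil$, with $s$ so large that $2s/(2s+n)\ge\gamma$. $\square$

\medskip
To illustrate the size of the gain, we evaluate the variance formulas in a Gaussian model of a single spin parameter. Its range is unbounded, so this example lies outside the assumptions of Section 2 and plays no part in the proofs. Let $n_w$ be the centered Gaussian density of variance $w$, and take the measurement error as the unit. The population has unknown mean $\Lambda$, with $\Lambda_0=0$, and known width $\Delta$. The injections follow $q=n_4$, and $D$ is constant, although the analyst does not know this.

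Here $\ell=x/(1+\Delta^2)$ and $I^{-1}=1+\Delta^2$. For the feature $f_w=\theta\,n_w/(wq)$, Gaussian convolution gives $Tf_w\,dm=x\,n_{1+w}(x)\,dx/(1+w)$. The variance $[f_w,f_w]/(\E_m[\ell\,Tf_w])^2$ is then
\begin{equation}\label{toy}
V(w)=(1+\Delta^2)^2\big[Q(1+w,1+\Delta^2)+\rho\,Q(w,4)\big],\qquad Q(a,b)=\frac{b^2}{[a(2b-a)]^{3/2}} .
\end{equation}
The standard method corresponds to $w=\Delta^2$. Table \ref{tab} compares it with the single choice $w=1/4$, which need not be optimal. For a population ten times narrower than the measurement error, the variance falls by a factor of seven with the same events and injections.

\begin{table}[htbp]
\centering
\caption{Asymptotic variance of the mean spin, multiplied by $N$, from Eq.~(\ref{toy}) with 100 found injections per event.}\label{tab}
\begin{tabular}{lcccc}
\hline\hline
Population width $\Delta$ & $0.3$ & $0.1$ & $0.03$ & $0$\\\hline
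Known selection, $I^{-1}$ & 1.09 & 1.01 & 1.00 & 1.00\\
Monte Carlo likelihood, $V(\Delta^2)$ & 1.41 & 8.24 & 263 & $\infty$\\
Weighted stack, $V(1/4)$ & 1.20 & 1.16 & 1.16 & 1.16\\\hline
\end{tabular}
\end{table}

\section{Conclusion and Discussion}

Measuring the spin distribution of BBHs requires control of both measurement noise and selection. In this work we showed that a stacked histogram handles both, once each event is weighted by $1/Z_\Lambda$ and the stack is compared with the found injections. The estimator is consistent, reports its own covariance and admits exactly non-spinning BHs. With refined bins it reaches the covariance $J^{-1}/N$, which no method using the same inputs can improve in the sense of Eq.~(\ref{bound}).

Tang and Fan \cite{TangFan} found spin distributions peaking near $0.35$, above the hierarchical GWTC-3 result \cite{GWTC3}. Equation (\ref{shrink}) suggests a reason. Their unweighted stack is pulled toward the uniform sampling prior, for which $\alpha=\beta=1$, so its peak cannot by itself establish that both BHs spin. Result 1, applied to Eq.~(\ref{model}), provides an asymptotically valid test of that statement.

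The Monte Carlo likelihood used in current catalogs \cite{GWTC6} is consistent, but Result 3 shows that it does not make the best use of the injections. It asks them to resolve structure that detector noise has already erased from the data. Its failure for narrow spin distributions \cite{TalbotGolomb} thus comes from the estimator, and the same injections still hold enough information. Its curvature also suggests the covariance $I^{-1}/N$, which Results 2 and 3(c) show to be unattainable. Mixture fits to found injections \cite{TalbotThrane,Yeung,DeSanti} smooth the selection and can avoid the divergence. We have not shown that each of them is strictly worse than our estimator, but by Result 2 none can be better.

Our study has several limitations. We have analyzed no catalog and trained no network, so we give no new values of $\alpha$, $\beta$ or $\zeta$. The results are asymptotic and assume a correct population and waveform model. The constants can be large for loud signals, and convergence may be slow if the injections are much broader than the population. In many dimensions a few trained features will be more practical than a full grid. The lower bound does not cover analyses that also use missed injections, the strain of the injections or a trusted model of the search. Finally, single-event integrals are treated as exact for every method compared, so the techniques of Refs.~\cite{Hussain,Adamcewicz} for computing them are complementary to ours. Combining the two on GWTC-6.0 is the natural next step.

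\end{document}
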